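\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\sM}{\sigma_{\mathrm{M}}}
\newcommand{\gmin}{\gamma_{\min}}

\begin{document}

\title{Sharp multiparty Spohn's theorem and finite entropy backflow\\ for combined Markovian and non-Markovian baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a multiparty quantum system attached to both Markovian and non-Markovian baths, Ghoshal and Sen showed that the entropy production rate becomes nonnegative once a correction is added for each non-Markovian bath. Their result does not limit the size of the corrections. We strengthen it by a term quadratic in the corrections, with coefficients given by an eigenvalue problem on the system alone. At a common temperature, if the Markovian jump operators generate the operators through which the other baths couple, the entropy production rate is at least $-\sum_k g_k^2/(2\Gamma_k)$. Here $g_k$ is the root-mean-square coupling and $\Gamma_k$ is an explicit damping rate. For one non-Markovian bath with its coupling resolved into Bohr frequencies, we prove that this rate is the best possible. Markovian baths with no common stationary state restore Spohn's theorem exactly below an explicit coupling threshold. Finally, for couplings that preserve equilibrium, we bound the total negative entropy production over all times, independently of the dimensions and spectra of the non-Markovian baths. This bound is quadratic at weak coupling and linear at strong coupling, and both powers are attained.
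\end{abstract}

\maketitle

\section{Introduction}

The entropy production rate (EPR) expresses the second law of thermodynamics at each instant of an open evolution. By Spohn's theorem, it is nonnegative when the baths are thermal and Markovian~\cite{Spohn,Lebowitz}. A bath with memory can make it negative~\cite{Marcantoni,Strasberg}, and the relation between its sign and the divisibility of the dynamics is still being studied~\cite{Theret}.

In a device with several parts, some environments may have memory while others do not. Ghoshal and Sen~\cite{GS} formulated a master equation for this situation and proved that the EPR $\sigma$ obeys
\begin{equation}
\sigma+\sum_k M_k\ge0, \label{GS}
\end{equation}
with one correction $M_k$ for each non-Markovian bath. They also proposed the time integral of the positive parts of the $M_k$ as a quantifier of non-Markovianity. The corrections depend on the joint state of system and baths. Inequality~\eqref{GS} therefore says neither how negative $\sigma$ can be, nor whether the quantifier is finite.

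Other known results answer neighboring questions. The entropy produced since an initial product state is nonnegative~\cite{Esposito}, and recent work refines this statement through Markovian embeddings~\cite{Funo}. These bounds concern intervals that begin at the initial time. A single revival of distinguishability is bounded by the correlations and environmental changes that precede it~\cite{Megier}, which again requires the joint state. Small incremental entangling theorems bound the rate of entropy change by the first power of the coupling~\cite{VanAcoleyen,Stottmeister}, and take no account of damping. Current--dissipation relations are quadratic, but they bound flows carried by the Markovian jumps themselves~\cite{Shiraishi,Oki}.

Here we show that the entropy produced in the Markovian baths controls the flows into the non-Markovian ones. Theorem~\ref{T1} contains~\eqref{GS} as a special case and gives lower bounds on $\sigma$ that involve the non-Markovian baths only through second moments of their coupling operators. Theorem~\ref{T2} shows that its coefficient is optimal. Theorem~\ref{T3} bounds the violation of Spohn's theorem summed over all times, uniformly in the non-Markovian baths.

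Several of our tools are known. The comparison of the Markovian EPR with a Dirichlet form is due to Kastoryano and Temme~\cite{KT,Bardet}. Commutators with $\ln\rho-\ln\gamma$, where $\gamma$ is the Gibbs state, are central to Refs.~\cite{CarlenMaas,BCV}. We compare operator means by the Fourier method of Hiai and Kosaki~\cite{HiaiKosaki}, and the time integrals are estimated in the manner of Kato's smooth operators~\cite{KatoSmooth}.

\section{Multiparty master equation for Markovian and non-Markovian baths}

We set $\hbar=k_B=1$. The system is finite dimensional, and its Hamiltonian $H_s$ may include interactions between the parties. The Markovian baths carry labels $j=1,\dots,m$, and the non-Markovian ones $k=m+1,\dots,m+n$. Bath $l$ is assigned a finite inverse temperature $\beta_l$, and $\gamma_l\propto e^{-\beta_lH_s}$ is the corresponding Gibbs state of the system. The non-Markovian baths have arbitrary finite dimensions.

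Let $\varrho$ be the joint state of the system and the non-Markovian baths, and let $\rho=\tr_B\varrho$. The master equation of Ref.~\cite{GS} is
\begin{equation}
\dot\rho=-i[H_s,\rho]+\sum_j\mathcal D_j[\rho]+\sum_k\mathcal D_k[\varrho]. \label{me}
\end{equation}
The non-Markovian terms are
\begin{equation}
\mathcal D_k[\varrho]=-i\tr_B[V_k,\varrho],\quad V_k=\sum_aA_{ka}\otimes B_{ka},
\end{equation}
where $V_k$ is Hermitian but its summands need not be. The Markovian terms are thermal Davies dissipators~\cite{Davies}. After diagonalizing their rate matrices and using detailed balance, they read
\begin{equation}
\mathcal D_j[\rho]=\sum_{\mu\in I_j}e^{\beta_j\omega_\mu/2}\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big). \label{davies}
\end{equation}
Here $[H_s,L_\mu]=-\omega_\mu L_\mu$, and we call such an operator an eigenoperator of frequency $\omega_\mu$. Each index set $I_j$ has an involution $\mu\mapsto\bar\mu$ with $L_{\bar\mu}=L_\mu^\dagger$.

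Equation~\eqref{me} is the partial trace of
\begin{equation}
\dot\varrho=-i[H,\varrho]+\sum_j(\mathcal D_j\otimes\mathrm{id})[\varrho], \label{joint}
\end{equation}
with $H=H_s+H_B+\sum_kV_k$. We take these equations as the model. Equation~\eqref{joint} is used only in Sec.~\ref{sec:total}.

\section{Thermodynamic quantities and quadratic forms for the combined environments}

The heat current from bath $l$ is $J_l=\tr(H_s\mathcal D_l)$, with $\mathcal D_l$ evaluated on the current state. The EPR is
\begin{equation}
\sigma=\frac{dS(\rho)}{dt}-\sum_l\beta_lJ_l,
\end{equation}
where $S$ is the von Neumann entropy. We take $\rho$ to have full rank and put $K_l=\ln\rho-\ln\gamma_l$. The corrections in~\eqref{GS} are $M_k=\tr(\mathcal D_k[\varrho]K_k)$. Substituting Eq.~\eqref{me} gives
\begin{equation}
\sigma+\sum_kM_k=\sM\equiv-\sum_j\tr(\mathcal D_j[\rho]K_j). \label{balance}
\end{equation}
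Thus~\eqref{GS} is Spohn's inequality $\sM\ge0$.

We measure the strength of the $k$th coupling by
\begin{equation}
g_k^2=\sum_a\sqrt{\langle B_{ka}^\dagger B_{ka}\rangle\langle B_{ka}B_{ka}^\dagger\rangle}, \label{g}
\end{equation}
with averages in $\varrho$. It never exceeds $\sum_a\|B_{ka}\|_\infty^2$.

The remaining quantities refer only to the system. Let $\|\cdot\|$ be the Hilbert--Schmidt norm, and define
\begin{equation}
\partial_A^\beta Y=e^{-\frac{\beta H_s}4}Ae^{\frac{\beta H_s}4}\,Y-Y\,e^{\frac{\beta H_s}4}Ae^{-\frac{\beta H_s}4}.
\end{equation}
For an eigenoperator of frequency $\omega$ this is $e^{\beta\omega/4}AY-e^{-\beta\omega/4}YA$. The Dirichlet form of the Markovian baths is
\begin{equation}
\mathcal E(Y)=\frac12\sum_j\sum_{\mu\in I_j}\|\partial^{\beta_j}_{L_\mu}Y\|^2 .
\end{equation}
To each non-Markovian bath we assign a similar form,
\begin{equation}
\mathcal F_k(Y)=\frac12\sum_a\int_{-\infty}^\infty w(s)\,\|\partial^{\beta_k}_{A_{ka}(s)}Y\|^2\,ds .
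\end{equation}
Here $w(s)=\frac\pi4\operatorname{sech}^2\frac{\pi s}2$ is a probability density, and $A_{ka}(s)=e^{-is\beta_kH_s/4}A_{ka}e^{is\beta_kH_s/4}$. If the $A_{ka}$ are eigenoperators, the integral can be dropped.

Let $\mathsf E$ and $\mathsf F_k$ be the positive semidefinite matrices that represent these forms on the space of system operators. For numbers $\Gamma_k\ge0$, set
\begin{equation}
e(\Gamma)=\text{smallest eigenvalue of }\ \mathsf E-\sum_k\Gamma_k\mathsf F_k .
\end{equation}
We call positive numbers $\Gamma_k$ \emph{screening rates} if $e(\Gamma)\ge0$. They measure how strongly the Markovian baths damp the operators on which the other baths act.

\section{Strengthening of Spohn's theorem}

We begin with one bath of each kind and suppress the label $k$. Put $X_a=\tr_B[\varrho(1\otimes B_a)]$. Cyclicity of the trace gives
\begin{equation}
M=i\sum_a\tr([A_a,K]X_a). \label{Mform}
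\end{equation}
Appendix~\ref{A} proves the three estimates
\begin{align}
\sM&\ge4\mathcal E(\sqrt\rho),\label{e1}\\
\sum_a\|\rho^{1/4}[A_a,K]\rho^{1/4}\|^2&\le8\mathcal F(\sqrt\rho),\label{e2}\\
f^2\equiv\sum_a\|\rho^{-1/4}X_a\rho^{-1/4}\|^2&\le g^2.\label{e3}
\end{align}
Applying the Cauchy--Schwarz inequality to~\eqref{Mform}, we find
\begin{equation}
M^2\le8f^2\mathcal F(\sqrt\rho)\le8g^2\mathcal F(\sqrt\rho). \label{Mbound}
\end{equation}
Both $\sM$ and $M$ are now compared with quadratic forms in the same vector $\sqrt\rho$. If $\Gamma\mathsf F\le\mathsf E$, it follows that $\sigma+M\ge\Gamma M^2/(2g^2)$.

For $m+n$ baths, \eqref{e1} still holds, and \eqref{Mbound} holds for each $k$. Since $\|\sqrt\rho\|=1$,
\begin{equation}
\sM\ge4e(\Gamma)+4\sum_k\Gamma_k\mathcal F_k(\sqrt\rho)\ge4e(\Gamma)+\sum_k\frac{\Gamma_kM_k^2}{2f_k^2}. \label{refined}
\end{equation}
Terms with a vanishing denominator have $M_k=0$ and are omitted. Using $f_k\le g_k$ and Eq.~\eqref{balance}, and then minimizing over each $M_k$, we obtain the following result.

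\begin{theorem}\label{T1}
For every joint state with $\rho$ of full rank, all temperatures, and all $\Gamma_k\ge0$,
\begin{equation}
\sigma+\sum_kM_k\ge4e(\Gamma)+\sum_k\frac{\Gamma_kM_k^2}{2g_k^2}. \label{main}
\end{equation}
Consequently, for all $\Gamma_k>0$,
\begin{equation}
\sigma\ge4e(\Gamma)-\sum_k\frac{g_k^2}{2\Gamma_k}. \label{main2}
\end{equation}
\end{theorem}

The choice $\Gamma=0$ recovers~\eqref{GS}, because $e(0)\ge0$. No weak coupling, product state or thermal state is assumed for the non-Markovian baths. Other choices of $\Gamma$ give three regimes.

\emph{Arbitrary baths.} We always have $e(\Gamma)\ge-\sum_k\Gamma_k\|\mathsf F_k\|_\infty$. Optimizing~\eqref{main2} then gives
\begin{equation}
\sigma\ge-\sum_kg_k\sqrt{8\|\mathsf F_k\|_\infty}.
\end{equation}
Like the entangling-rate bounds, this is linear in the coupling. For the non-interacting qubits of Ref.~\cite{GS}, where $A_{ka}=\sigma_k^\pm$, one has $\|\mathsf F_k\|_\infty=2\cosh(\beta_k\omega_k/2)$.

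\emph{Screened baths.} If the $\Gamma_k$ are screening rates, then
\begin{equation}
\sigma+\sum_kM_k\ge\sum_k\frac{\Gamma_kM_k^2}{2g_k^2},\qquad\sigma\ge-\sum_k\frac{g_k^2}{2\Gamma_k}. \label{screened}
\end{equation}
The violation is now of second order in the coupling and decreases as the damping grows. At a common temperature, screening rates exist if and only if every $A_{ka}$ lies in the unital algebra $\mathfrak A$ generated by the jump operators (Appendix~\ref{A}).

As an example, take a qubit with thermal decay and excitation rates $\Gamma_\downarrow$ and $\Gamma_\uparrow$. Couple it by $V=\alpha(\sigma^+J^-+\sigma^-J^+)$ to any number of spins, with collective ladder operators $J^\pm$, at the same temperature. Then $\mathsf E=\sqrt{\Gamma_\downarrow\Gamma_\uparrow}\,\mathsf F$, so
\begin{equation}
\sigma\ge-\alpha^2\sqrt{\frac{\langle J^+J^-\rangle\langle J^-J^+\rangle}{\Gamma_\downarrow\Gamma_\uparrow}} .
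\end{equation}

The two baths need not touch the same party. Let $H_s=\omega_1n_1+\omega_2n_2+h(\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+)$, with $n_i=\sigma_i^+\sigma_i^-$, $\omega_i>0$ and $0<h^2<\omega_1\omega_2$. Attach a Markovian bath with nonzero rates through $\sigma_1^x$. A Jordan--Wigner transformation shows that its jump operators are multiples of the creation and annihilation operators of the two normal modes. These generate all two-qubit operators. Hence any non-Markovian bath on the second qubit, at the same temperature, is screened.

\emph{Biased baths.} Suppose that no state is stationary for all the $\mathcal D_j$. Then $e(0)>0$ (Appendix~\ref{A}), so screening rates exist for any couplings and any $\beta_k$. They satisfy $e(\Gamma/2)\ge e(0)/2$, and~\eqref{main2} gives
\begin{equation}
\sigma\ge2e(0)-\sum_k\frac{g_k^2}{\Gamma_k}.
\end{equation}
The original statement $\sigma\ge0$ therefore holds at all times if $\sum_{k,a}\|B_{ka}\|_\infty^2/\Gamma_k\le2e(0)$, however long the memory of the baths.

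We next ask whether the rates in~\eqref{screened} can be increased. Any coupling can be written with eigenoperators $A_a$ that form a family closed under the adjoint. An idle party, coupled to nothing, replaces $\mathsf E$ and $\mathsf F$ by $\mathsf E\otimes\mathrm{id}$ and $\mathsf F\otimes\mathrm{id}$, and so does not change the screening rates.

\begin{theorem}\label{T2}
Consider any system with all baths at one temperature and a single non-Markovian bath, whose $A_a$ are eigenoperators closed under the adjoint. Suppose that $\Gamma>0$ is not a screening rate. Then, after one idle qubit is added to the system, there are a finite bath, operators $B_a$ and a joint state for which both inequalities in~\eqref{screened} fail.
\end{theorem}

The proof is in Appendix~\ref{B}. In this setting the best constant in the nonlinear inequalities~\eqref{screened} is thus exactly $\max\{\Gamma:\Gamma\mathsf F\le\mathsf E\}$. If some $A_a\notin\mathfrak A$, they fail for every $\Gamma>0$.

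\section{Total violation of Spohn's theorem}\label{sec:total}

A small negative EPR could still recur forever. To exclude this we use the joint equation~\eqref{joint} and two assumptions.

(A1) All baths have the same $\beta$, with system Gibbs state $\gamma$, and $\mathfrak A$ contains every system operator. We write $\lambda$ for the smallest nonzero eigenvalue of $\mathsf E$, which is the gap of the Markovian dissipator.

(A2) The initial state is $\rho_0\otimes\tau$, where $\tau$ has full rank, $\tr(\tau B_{ka})=0$, and $[H,\gamma\otimes\tau]=0$.

The commutation condition holds, for instance, when $\tau$ is thermal and the couplings conserve $H_s+H_B$. Under (A1), $\sigma=-\frac d{dt}S(\rho\|\gamma)$, where $S(\cdot\|\cdot)$ is the relative entropy. The total violation
\begin{equation}
\mathcal N=\int_0^\infty\max\{0,-\sigma\}\,dt
\end{equation}
is then the sum of all revivals of $S(\rho\|\gamma)$.

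Let $\Gamma_k$ be screening rates, and let $\bar g_k$ be~\eqref{g} evaluated in $\tau$. Write $D_0=S(\rho_0\|\gamma)$, and let $\chi^2=\|\gamma^{-1/4}(\rho_0-\gamma)\gamma^{-1/4}\|^2$ be the $\chi^2$ divergence~\cite{Temme}. Define
\begin{equation}
\Theta=\frac{C\chi^2}{\lambda}\sum_k\frac{\bar g_k^2}{\Gamma_k},\qquad C=\frac4{\gmin^2},
\end{equation}
where $\gmin$ is the smallest eigenvalue of $\gamma$. If $\rho_0\ge r\gamma$ with $r>0$, one may instead take $C=1/r$.

\begin{theorem}\label{T3}
Under (A1) and (A2), for every $\rho_0$,
\begin{align}
\int_0^\infty\sum_k|M_k|\,dt&\le\sqrt{2\Theta D_0},\label{t3a}\\
\mathcal N&\le\min\Big\{\frac\Theta2,\sqrt{2\Theta D_0}\Big\}.\label{t3b}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{C}. The bounds contain neither the dimensions of the non-Markovian baths nor $H_B$. In particular, they need no estimate of the relaxation rate of the joint system, which can be arbitrarily small. Hypocoercive estimates of that rate require further information about the undamped sector~\cite{ChoeKang}.

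The quantifier of Ref.~\cite{GS} is $\mathcal M_{NM}=\max_{\rho_0}\int_0^\infty\sum_k\max\{0,M_k\}\,dt$. Since $\chi^2\le1/\gmin$ and $D_0\le\ln(1/\gmin)$, it satisfies
\begin{equation}
\mathcal M_{NM}^2\le\frac{8\ln(1/\gmin)}{\gmin^3\,\lambda}\sum_k\frac{\bar g_k^2}{\Gamma_k}.
\end{equation}
For initial states with $r\gamma\le\rho_0\le\gamma/r$, we can use $C\chi^2\le r^{-2}$ and $D_0\le\ln(1/r)$, so $\gmin$ drops out of Theorem~\ref{T3}.

For a fixed system, and with $\bar g$ the overall coupling strength, \eqref{t3b} has the form
\begin{equation}
\mathcal N\le\text{const}\times\min\{\bar g^2/\lambda^2,\ \bar g/\lambda\}.
\end{equation}
Appendix~\ref{D} shows that a qubit with a three-level bath attains the first power as $\bar g/\lambda\to0$ and the second as $\bar g/\lambda\to\infty$.

Some condition like (A1) is necessary. A qubit that is out of reach of the Markovian baths and exchanges excitations resonantly with one bath spin evolves periodically. For it, both $\mathcal N$ and $\mathcal M_{NM}$ are infinite.

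\section{Conclusion}

We have strengthened the multiparty Spohn's theorem of Ref.~\cite{GS} to an inequality that controls its own correction terms. It yields lower bounds on the EPR in terms of system data and second moments of the couplings. For one non-Markovian bath at the common temperature, the optimal coefficient is a generalized eigenvalue. Biased Markovian baths restore a nonnegative EPR below an explicit threshold. For couplings that preserve equilibrium, the violation summed over all times is finite, uniformly in the non-Markovian baths, and we have found its worst-case dependence on weak and on strong coupling.

The prefactor in Theorem~\ref{T3} is not optimized, and for the worst initial state it can grow exponentially with the number of parties. Our weak-coupling example uses a detuned bath, so a higher power of $\bar g$ may hold for strictly resonant thermal baths. The optimal rates for several non-Markovian baths, or for unequal temperatures, also remain open.

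\appendix

\section{Derivation of the basic estimates and of the screening criteria}\label{A}

Write $\rho=\sum_xp_x\ket x\bra x$. For an eigenoperator $A$ of frequency $\omega$, put
\begin{equation}
u=e^{\beta\omega/2}p_y,\qquad v=e^{-\beta\omega/2}p_x .
\end{equation}
With $K=\ln\rho-\ln\gamma$ at inverse temperature $\beta$, the matrix elements in this basis are
\begin{align}
(\partial^\beta_A\sqrt\rho)_{xy}&=A_{xy}(\sqrt u-\sqrt v),\label{el1}\\
(\rho^{1/4}[A,K]\rho^{1/4})_{xy}&=A_{xy}(uv)^{1/4}\ln(u/v).\label{el2}
\end{align}

\emph{Proof of~\eqref{e1}.} This is the estimate of Refs.~\cite{KT,Bardet}, which we rederive because Appendix~\ref{B} uses its terms. Equation~\eqref{davies} gives $\tr(H_s\mathcal D_j[\rho])=-\sum_\mu\omega_\mu e^{\beta_j\omega_\mu/2}\tr(L_\mu^\dagger L_\mu\rho)$, and hence
\[
-\tr(\mathcal D_j[\rho]K_j)=\sum_{\mu,x,y}|(L_\mu)_{xy}|^2\,u\ln\frac uv .
\]
The substitution $(\mu,x,y)\to(\bar\mu,y,x)$ exchanges $u$ and $v$. Therefore
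\begin{equation}
\sM=\frac12\sum_{j,\mu,x,y}|(L_\mu)_{xy}|^2(u-v)\ln\frac uv . \label{sMsum}
\end{equation}
Now use $(u-v)\ln(u/v)\ge4(\sqrt u-\sqrt v)^2$ and Eq.~\eqref{el1}.

\emph{Proof of~\eqref{e2}.} Let $\theta=\frac14\ln(u/v)$. Then
\begin{equation}
(uv)^{1/4}\ln\frac uv=\frac{2\theta}{\sinh\theta}(\sqrt u-\sqrt v). \label{means}
\end{equation}
Moreover $\theta/\sinh\theta=\int w(s)e^{is\theta}ds$, and $e^{is\theta}=p_x^{-is/4}e^{is\beta\omega/4}p_y^{is/4}$. Equations~\eqref{el1} and~\eqref{el2} thus give
\[
\rho^{\frac14}[A,K]\rho^{\frac14}=2\int w(s)\,\rho^{-\frac{is}4}\big(\partial^\beta_{A(s)}\sqrt\rho\big)\rho^{\frac{is}4}\,ds .
\]
Both sides are linear in $A$, so the identity holds for all operators $A$. The squared norm is convex and unitarily invariant. The squared norm of the left side is therefore at most $4\int w(s)\|\partial^\beta_{A(s)}\sqrt\rho\|^2ds$. Summing over $a$ proves~\eqref{e2}.

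\emph{Proof of~\eqref{e3}.} Let $X=\tr_B[\varrho(1\otimes B)]$. For any system operator $Z$, we have $\tr(ZX)=\langle Z\otimes B\rangle$. The Cauchy--Schwarz inequality, applied in the two possible orders, gives
\begin{align*}
|\tr(ZX)|^2&\le\|\rho^{1/2}Z\|^2\langle B^\dagger B\rangle,\\
|\tr(ZX)|^2&\le\|Z\rho^{1/2}\|^2\langle BB^\dagger\rangle .
\end{align*}
By duality, $\|X\rho^{-1/2}\|^2\le\langle B^\dagger B\rangle$ and $\|\rho^{-1/2}X\|^2\le\langle BB^\dagger\rangle$. Finally,
\begin{align*}
\|\rho^{-1/4}X\rho^{-1/4}\|^2&=\tr(X^\dagger\rho^{-1/2}X\rho^{-1/2})\\
&\le\|\rho^{-1/2}X\|\,\|X\rho^{-1/2}\| .
\end{align*}
Summing over $a$ proves~\eqref{e3}.

\emph{Screening at a common temperature.} In finite dimension, screening rates exist exactly when $\ker\mathsf E\subseteq\ker\mathsf F_k$ for every $k$. We have
\[
\partial_A^\beta(\gamma^{1/4}Z\gamma^{1/4})=\gamma^{1/4}[A,Z]\gamma^{1/4}.
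\]
Hence $\ker\mathsf E=\gamma^{1/4}\mathfrak A'\gamma^{1/4}$, where $\mathfrak A'$ is the commutant. The inclusion says that all $A_{ka}(s)$ commute with $\mathfrak A'$, that is, belong to $\mathfrak A''=\mathfrak A$. Since $\mathfrak A$ is generated by eigenoperators, it is invariant under the free evolution. The condition therefore reduces to $A_{ka}\in\mathfrak A$.

\emph{Biased baths.} Suppose $e(0)=0$, and choose $Y$ with $\|Y\|=1$ and $\mathcal E(Y)=0$. Then $L_\mu Y=e^{-\beta_j\omega_\mu/2}YL_\mu$ for all $\mu\in I_j$. The adjoint of the relation for $\bar\mu$ is the same relation for $Y^\dagger$. The state $\eta=YY^\dagger$ thus obeys $L_\mu\eta=e^{-\beta_j\omega_\mu}\eta L_\mu$. In $\mathcal D_j[\eta]$, the jump term of $\mu$ now cancels the anticommutator of $\bar\mu$. So $\eta$ is stationary for every $\mathcal D_j$.

\section{Optimality of the screening rate}\label{B}

Since $\Gamma$ is not a screening rate, some $Y$ has $\mathcal E(Y)<\Gamma\mathcal F(Y)$. Each map $\partial^\beta_{L_\mu}$ or $\partial^\beta_{A_a}$ shifts frequencies by a fixed amount. Components of $Y$ with different frequencies are thus orthogonal for both forms, and we may assume $[H_s,Y]=-\nu Y$. Both forms are also invariant under $Y\to Y^\dagger$, because $(\partial^\beta_AY)^\dagger=-\partial^\beta_{A^\dagger}Y^\dagger$.

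Add an idle qubit with Hamiltonian $\nu\ket1\bra1$. From now on $H_s$ and $\gamma$ refer to the enlarged system. The Hermitian operator
\[
W=Y\otimes\ket1\bra0+Y^\dagger\otimes\ket0\bra1
\]
commutes with $H_s$. It satisfies $\mathcal E(W)=2\mathcal E(Y)$ and $\mathcal F(W)=2\mathcal F(Y)>0$.

For small $\epsilon>0$, take the state $\rho\propto(\sqrt\gamma+\epsilon W)^2$, and let $\{\ket x\}$ be a common eigenbasis of $H_s$ and $W$. Whenever an eigenoperator has a nonzero $xy$ element, $u/v=1+O(\epsilon)$. In that limit, both $(u-v)\ln(u/v)\ge4(\sqrt u-\sqrt v)^2$ and $\theta/\sinh\theta\le1$ are equalities up to a factor $1+O(\epsilon)$. Put $C_a=i[A_a,K]$ and $R=\sum_a\|\rho^{1/4}C_a\rho^{1/4}\|^2$. Since $\partial^\beta_A\sqrt\gamma=0$, Eqs.~\eqref{el1}--\eqref{means} give
\begin{align*}
\sM&=4\epsilon^2\mathcal E(W)\,[1+O(\epsilon)],\\
R&=8\epsilon^2\mathcal F(W)\,[1+O(\epsilon)].
\end{align*}

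Let the bath be a copy of the system, and let the joint state be $\sum_x\sqrt{p_x}\ket x\ket x$. Choose $(B_a)_{xy}=c\,(C_a)_{xy}^*$ with $c>0$. Adjoint pairs of $A_a$ give adjoint pairs of $C_a$ and of $B_a$, so $V$ is Hermitian. Equation~\eqref{Mform} gives $M=cR$. Also,
\begin{align*}
\langle B_a^\dagger B_a\rangle&=c^2\sum_{x,y}|(C_a)_{xy}|^2p_y,\\
\langle B_aB_a^\dagger\rangle&=c^2\sum_{x,y}|(C_a)_{xy}|^2p_x .
\end{align*}
In these sums $p_y/p_x=e^{-\beta\omega_a}[1+O(\epsilon)]$, where $\omega_a$ is the frequency of $A_a$. Hence $g^2=c^2R\,[1+O(\epsilon)]$, and
\[
\frac{\Gamma M^2}{2g^2}=4\epsilon^2\,\Gamma\mathcal F(W)\,[1+O(\epsilon)]>\sM
\]
for small $\epsilon$ and every $c$. This violates the first inequality in~\eqref{screened}.

Because $M\propto c$ and $g^2\propto c^2$, we can fix $c$ so that $M=g^2/\Gamma$. Then $\sigma=\sM-M<-g^2/(2\Gamma)$, which violates the second.

\section{Bound on the total violation}\label{C}

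We first assume that $\rho_0$ has full rank. The state $\pi=\gamma\otimes\tau$ is stationary and the evolution is positive. An operator inequality between $\varrho(0)$ and a multiple of $\pi$ therefore persists in time. In particular, $\varrho(t)$ has full rank, and $\varrho(t)\le\pi/\gmin$.

\emph{Step 1: every response is square integrable.} Put $\psi_t=\pi^{-1/4}(\varrho(t)-\pi)\pi^{-1/4}$, so that $\|\psi_0\|=\chi$. Expanding $\mathcal E$ and pairing $\mu$ with $\bar\mu$ gives
\begin{align*}
\mathsf EY&=\sum_\mu\Big(\tfrac12e^{\beta\omega_\mu/2}\{L_\mu^\dagger L_\mu,Y\}-L_\mu YL_\mu^\dagger\Big)\\
&=-\gamma^{-1/4}\sum_j\mathcal D_j[\gamma^{1/4}Y\gamma^{1/4}]\,\gamma^{-1/4}.
\end{align*}
Since $[H,\pi]=0$, we get $\dot\psi=G\psi$ with $G=-i[H,\cdot]-\mathsf E\otimes\mathrm{id}$.

Let $Q$ be the orthogonal projection onto the complement of $\sqrt\gamma$, acting on the system factor of the operator space. By (A1), $G+G^\dagger\le-2\lambda Q$. Integrating the derivative of the squared norm gives, for any $\Psi$,
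\begin{equation}
\int_0^\infty\|Qe^{tG}\Psi\|^2dt\le\frac{\|\Psi\|^2}{2\lambda}, \label{smooth}
\end{equation}
and the same with $G^\dagger$ in place of $G$. In particular,
\begin{equation}
\int_0^\infty\|Q\psi_t\|^2dt\le\frac{\chi^2}{2\lambda}. \label{s1}
\end{equation}

The initial deviation lies entirely in the damped subspace: $Q\psi_0=\psi_0$, because $\tr(\rho_0-\gamma)=0$. Hence $\langle\Psi,\psi_t\rangle=\langle Qe^{tG^\dagger}\Psi,\psi_0\rangle$. The adjoint version of~\eqref{smooth} now gives
\begin{equation}
\int_0^\infty|\langle\Psi,\psi_t\rangle|^2dt\le\frac{\chi^2\|\Psi\|^2}{2\lambda}. \label{s2}
\end{equation}
This holds even when $\Psi$ is not damped directly.

\emph{Step 2: the integral of $f_k^2$.} Put $\hat B=\tau^{1/4}B_{ka}\tau^{1/4}$. By the Cauchy--Schwarz inequality, $\|\hat B\|^2$ is at most the corresponding term of $\bar g_k^2$. Since $\tr(\tau B_{ka})=0$,
\[
\gamma^{-1/4}X_{ka}\gamma^{-1/4}=\tr_B[\psi_t(1\otimes\hat B)].
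\]
The right side is a partial inner product with $\hat B^\dagger$, which commutes with $Q$. Its squared norm is thus at most
\[
\|\hat B\|^2\|Q\psi_t\|^2+|\langle\sqrt\gamma\otimes\hat B^\dagger,\psi_t\rangle|^2 .
\]
Define $\hat f_k^2=\sum_a\|\gamma^{-1/4}X_{ka}\gamma^{-1/4}\|^2$. From~\eqref{s1} and~\eqref{s2},
\begin{equation}
\int_0^\infty\hat f_k^2\,dt\le\frac{\bar g_k^2\chi^2}\lambda. \label{fhat}
\end{equation}

Whenever $\rho\ge r\gamma$, operator monotonicity gives $\rho^{-1/2}\le r^{-1/2}\gamma^{-1/2}$, and so $f_k^2\le\hat f_k^2/r$. If $\rho_0\ge r\gamma$, this holds at all times.

For general $\rho_0$, we use $f_k^2\le2\hat f_k^2$ at the times when $\rho\ge\gamma/2$. At all other times $\|\gamma^{-1/2}(\rho-\gamma)\gamma^{-1/2}\|_\infty>1/2$, which implies
\[
\frac\gmin4<\|\gamma^{-1/4}(\rho-\gamma)\gamma^{-1/4}\|^2\le\|Q\psi_t\|^2 .
\]
The last inequality holds because the operator in the middle equals $\tr_B[(Q\psi_t)(1\otimes\sqrt\tau)]$. By~\eqref{s1}, these times have total length at most $2\chi^2/(\lambda\gmin)$. During them we use $f_k^2\le g_k^2\le\bar g_k^2/\gmin$, which follows from $\varrho\le\pi/\gmin$. Together with~\eqref{fhat}, this gives
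\[
\int_0^\infty f_k^2\,dt\le\Big(2+\frac2{\gmin^2}\Big)\frac{\bar g_k^2\chi^2}\lambda .
\]
For either choice of $C$, we have proved
\begin{equation}
\int_0^\infty\sum_k\frac{f_k^2}{\Gamma_k}\,dt\le\Theta. \label{Theta}
\end{equation}

\emph{Step 3: the integral of $\sM$.} Write $\mathcal D=\sum_j\mathcal D_j$, acting on the system factor. Since $[H,\pi]=0$,
\[
\frac d{dt}S(\varrho\|\pi)=\tr\big(\mathcal D[\varrho]\,(\ln\varrho-\ln(\rho\otimes\tau))\big)-\sM .
\]
The first term is the derivative at $s=0$ of $S(e^{s\mathcal D}\varrho\,\|\,e^{s\mathcal D}\rho\otimes\tau)$. It is nonpositive, because channels do not increase relative entropy~\cite{Lindblad}. As $S(\varrho(0)\|\pi)=D_0$, we conclude that $\int_0^\infty\sM\,dt\le D_0$.

\emph{Step 4: conclusion.} With $e(\Gamma)\ge0$, inequality~\eqref{refined} gives
\[
-\sigma\le\sum_k\frac{f_k^2}{2\Gamma_k},\qquad\sum_k|M_k|\le\Big(2\sM\sum_k\frac{f_k^2}{\Gamma_k}\Big)^{1/2}.
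\]
By~\eqref{Theta}, the first bound integrates to $\mathcal N\le\Theta/2$. The second, with Step 3 and the Cauchy--Schwarz inequality in time, gives~\eqref{t3a}. Since $-\sigma\le\sum_k|M_k|$, \eqref{t3b} follows.

Now let $\rho_0$ be singular. Step 1 still applies, and shows that $\rho(t)$ comes arbitrarily close to $\gamma$. The analytic function $\det\rho(t)$ therefore vanishes only at isolated times. At all other times, $\sigma$ and $M_k$ depend continuously on $\rho_0$. Applying the result to $(1-\epsilon)\rho_0+\epsilon\gamma$ and using Fatou's lemma completes the proof.

\section{A damped qubit coupled to a three-level bath}\label{D}

Let $H_s=\omega\ket1\bra1$ with $\beta\omega>0$, and write $\gamma=\operatorname{diag}(p_0,p_1)$. The jump operators are $\sqrt\Gamma\sigma^\mp$, so $\lambda=\Gamma\cosh(\beta\omega/2)$. We use units with $\lambda=1$. All constants below depend only on $\beta\omega$.

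The bath has levels $\ket0$ and $\ket\pm$, with energies $0$ and $\omega\pm1$. The coupling is
\[
V=\alpha(\sigma^+\otimes b+\sigma^-\otimes b^\dagger),\quad b=\ket0(\bra++\bra-).
\]
We take $\tau=\operatorname{diag}(\tau_0,\tau_1,\tau_1)$ with $\tau_1/\tau_0=e^{-\beta\omega}$. These are the thermal weights without the splitting of one linewidth. The total number of excitations $N$ commutes with $H$, and $\gamma\otimes\tau\propto e^{-\beta\omega N}$. Thus (A1) and (A2) hold, with $\bar g^2=4\alpha^2\sqrt{\tau_0\tau_1}$.

Start from $\rho_0=\gamma+\frac{p_1}2(\sigma^++\sigma^-)$, and work in the frame rotating with $\omega N$. The joint generator is $\mathcal L_0+\alpha\mathcal W$, where $\alpha\mathcal W=-i[V,\cdot]$. It preserves the nine-dimensional space of operators $Z$ with $[N,Z]=Z$. Hence
\begin{align*}
\rho(t)&=\gamma+\tfrac{p_1}2\big(c(t)\sigma^++c(t)^*\sigma^-\big),\\
c(t)&=\phi\big(e^{t(\mathcal L_0+\alpha\mathcal W)}Z_0\big),
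\end{align*}
where $Z_0=\sigma^+\otimes\tau$ and $\phi(Z)=\tr[(\sigma^-\otimes1)Z]$. The relative entropy is $S(\rho\|\gamma)=\Phi(|c|)$, with $\Phi$ strictly increasing and $\Phi(x)\sim\text{const}\times x^2$ as $x\to0$.

\emph{Weak coupling.} On the nine-dimensional space, $\mathcal L_0$ has two simple eigenvalues $\mp i$. Their right eigenvectors are $r^0_\pm=\gamma\otimes\ket\pm\bra0$, and their left eigenvectors are $\ell^0_\pm(Z)=\bra\pm\tr_sZ\ket0$. All other eigenvalues have real part at most $-1$.

Simple eigenvalues and their eigenvectors depend analytically on $\alpha$~\cite{KatoBook}. Denote the perturbed ones by $z_\pm$, $r_\pm$ and $\ell_\pm$, normalized by $\ell_\pm(r_\pm)=1$. Since $\ell^0_\pm(\mathcal Wr^0_\pm)=0$, we have $z_\pm=\mp i+O(\alpha^2)$. Also $\operatorname{Re}z_\pm\le0$, because the semigroup is bounded. A contour integral around the rest of the spectrum gives, uniformly for small $\alpha$,
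\[
c(t)=\sum_\pm\phi(r_\pm)\,\ell_\pm(Z_0)\,e^{z_\pm t}+O(e^{-t/2}).
\]

From $\phi\circ\mathcal L_0=-\phi$ and $\mathcal L_0Z_0=-Z_0$, the eigenvalue equations give
\begin{align*}
(z_\pm+1)\,\phi(r_\pm)&=\alpha\,\phi(\mathcal Wr_\pm),\\
(z_\pm+1)\,\ell_\pm(Z_0)&=\alpha\,\ell_\pm(\mathcal WZ_0).
\end{align*}
Direct evaluation yields $\phi(\mathcal Wr^0_\pm)=-i(p_0-p_1)$ and $\ell^0_\pm(\mathcal WZ_0)=-i(\tau_0-\tau_1)$. With $\Delta=(p_0-p_1)(\tau_0-\tau_1)>0$, the two amplitudes are therefore $\pm\alpha^2\Delta/(2i)+O(\alpha^3)$. It follows that
\begin{equation}
|c(t)+\alpha^2\Delta\sin t|\le C_1(\alpha^3+\alpha^4t+e^{-t/2}).
\end{equation}

Fix $\delta=\Delta/(8C_1)$. For small $\alpha$ and $6\ln(1/\alpha)\le t\le\delta/\alpha^2$, the right side is at most $\alpha^2\Delta/4$. On each interval $[l\pi,l\pi+\pi/2]$ in this window, with $l$ an integer, $|c|$ rises from at most $\alpha^2\Delta/4$ to at least $3\alpha^2\Delta/4$. Each such interval contributes at least $\text{const}\times\alpha^4$ to $\mathcal N$, and their number is of order $\alpha^{-2}$. Hence $\mathcal N\ge\text{const}\times\alpha^2$.

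\emph{Strong coupling.} The coupling alone rotates $\ket1\ket0$ into $\ket0(\ket++\ket-)/\sqrt2$ through the angle $\sqrt2\alpha t$, and fixes the states orthogonal to these two. It gives $c(t)=\tau_1+(1-\tau_1)\cos(\sqrt2\alpha t)$. Both $\alpha\mathcal W$ and $\mathcal L_0+\alpha\mathcal W$ generate contractions in trace norm. Duhamel's formula therefore gives, for the full dynamics,
\begin{equation}
|c(t)-\tau_1-(1-\tau_1)\cos(\sqrt2\alpha t)|\le C_2t .
\end{equation}
Take $t\le1/(6C_2)$ and recall that $\tau_1<1/3$. Then $|c|\le1/2$ when $\sqrt2\alpha t=2\pi l-\pi/2$, and $|c|\ge5/6$ when $\sqrt2\alpha t=2\pi l$. For large $\alpha$, the number of these revivals is of order $\alpha$. Hence $\mathcal N\ge\text{const}\times\alpha$.

In both limits the lower bound matches~\eqref{t3b} up to a constant factor.

\end{document}
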